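\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\tilde\rho}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[2D non-resistive compressible MHD system]
{A short proof of global well-posedness for the 2D non-resistive compressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35A01, 35B35, 76W05}
\keywords{Compressible MHD system; Zero resistivity; Commuting vector fields; Global stability}

\begin{abstract}
Y.~Zhu recently proved that a constant magnetic field is globally stable for the viscous, non-resistive, compressible MHD system in $\R^2$ under perturbations that are small in $H^3$ only. We give a short proof of this theorem. As unknowns we take the total pressure, the slope of the field lines, and one scalar that is differentiated only along two vector fields adapted to those lines. Every nonlinear term of the energy estimate then contains two dissipated factors, and a single Lyapunov inequality gives global existence. The dissipation of the vertical derivatives is deduced afterwards from an $L^2_tL^\infty_x$ bound for the transverse magnetic component. The proof covers all admissible viscosity coefficients and sound speeds.
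\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A viscous, perfectly conducting, barotropic fluid in the plane is described by
\begin{equation}\label{mhd}
\begin{cases}
\p_t\tr+\nabla\cdot(\tr u)=0, \qquad (t,x)\in\R^+\times\R^2,\\
\tr(\p_tu+u\cdot\nabla u)-\mu\Delta u-\lambda\nabla\nabla\cdot u+\nabla P(\tr)=B\cdot\nabla B-\frac12\nabla|B|^2,\\
\p_tB+u\cdot\nabla B+B\,\nabla\cdot u=B\cdot\nabla u,\\
\nabla\cdot B=0.
\end{cases}
\end{equation}
The unknowns are the density $\tr$, the velocity $u$ and the magnetic field $B$. The pressure law $P$ is smooth on $(0,\infty)$, and we assume
\begin{equation}\label{param}
\mu>0,\qquad \mu+\lambda>0,\qquad \gamma\triangleq P'(1)>0.
\end{equation}
Only the velocity is diffused. Near the equilibrium $(\tr,u,B)=(1,0,e_2)$, the coupling passes some of this dissipation to $\tr$ and $B$, but only in the direction of the field.

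Wu and Wu \cite{WuWu} proved the stability of a constant field for data that are small in a high Sobolev norm and in an $L^1$-based norm, which provides decay in time. Zhu \cite{Zhu} showed that smallness in $H^3(\R^2)$ is enough. Her proof, to our knowledge the only one so far, couples seven energy functionals. It treats integrals such as $\int\p_1u_1|\p_1^3\tr|^2dx$ by substituting the equations into them repeatedly, and it controls the resulting weighted integrals by a pseudo-negative-derivative technique. Our purpose is to prove the same theorem with unknowns and derivatives for which these integrals never arise.

\subsection{Formulation and main result}
We first recall some related work. For the incompressible system, small global solutions were constructed by Lin, Xu and Zhang \cite{LXZ}, and then by Ren, Wu, Xiang and Zhang \cite{RWXZ} and T.~Zhang \cite{TZhang}. Ding, Pan and Zhu \cite{DPZ} treated data that are small in $H^2(\R^2)$ only, by a method that is the precursor of \cite{Zhu}. For the compressible system, Hu \cite{Hu} considered a special class of data, and Tan and Wang \cite{TW} considered a strip. The torus $\mathbb T^2$ was treated by Wu and Zhu \cite{WuZhu} and, with heat conduction, by Qiao, Sun, Wu and Xu \cite{QSWX}.

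Write $\rho=\tr-1$, $b=B-e_2$ and $U=(\rho,u,b)$, and let
\[
q\triangleq P(\tr)-P(1)+\tfrac12\big(|B|^2-1\big)
\]
be the perturbation of the total pressure.

\begin{theorem}\label{thm}
Assume \eqref{param}. There are constants $\epsilon_0,C>0$, depending only on $\mu,\lambda,P$, with the following property. If $U_0=(\rho_0,u_0,b_0)\in H^3(\R^2)$ satisfies
\[
\nabla\cdot b_0=0,\qquad \|\rho_0\|_{H^3}+\|u_0\|_{H^3}+\|b_0\|_{H^3}\le\epsilon\le\epsilon_0,
\]
then \eqref{mhd} has a unique global classical solution with $U(0)=U_0$, $U\in C([0,\infty);H^3)$ and $u\in L^2_{\rm loc}([0,\infty);H^4)$. It satisfies
\begin{equation}\label{main}
\sup_{t\ge0}\|(\rho,u,b)(t)\|_{H^3}^2+\int_0^\infty\big(\|\nabla u\|_{H^3}^2+\|\p_2\rho\|_{H^2}^2+\|\p_2b\|_{H^2}^2\big)\,dt\le C\epsilon^2,
\end{equation}
and also
\begin{equation}\label{extra}
\int_0^\infty\big(\|\nabla q\|_{H^2}^2+\|b_1\|_{L^\infty}^2\big)\,dt\le C\epsilon^2.
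\end{equation}
\end{theorem}

\begin{remark}
For $\mu=1$, $\lambda=0$ and $\gamma=1$, the statement up to \eqref{main} is \cite[Theorem 1.1]{Zhu}. The bound for $b_1$ in \eqref{extra} is not obtained there. It immediately gives a bound for $\iint|b_1|^2|\p_1^3(\rho,b_2)|^2\,dx\,dt$, the critical quantity of that paper. No result of \cite{Zhu} is used below.
\end{remark}

\subsection{Dissipative structure and the energy functional}\label{ss:structure}
Let $D_t=\p_t+u\cdot\nabla$ and $\nabla^\perp=(\p_2,-\p_1)$. Besides $q$, we use the two scalars and the two vector fields
\begin{equation}\label{unknowns}
\theta\triangleq\frac{B_1}{B_2},\qquad n\triangleq\log\frac{\tr}{B_2},\qquad
X_1\triangleq\frac1{B_2}\p_1,\qquad X_2\triangleq\frac1{B_2}B\cdot\nabla=\p_2+\theta\p_1 .
\end{equation}
The proof rests on three observations.

\smallskip
$\bullet$ \textbf{Full dissipation of $q$ and $\theta$.}
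The sum of the pressure force and the Lorentz force is exactly $-\nabla q+B_2^2\nabla^\perp\theta$. Since $\nabla q$ and $\nabla^\perp\theta$ are orthogonal, one cross term in the style of Matsumura and Nishida \cite{MN} and Kawashima \cite{Kaw} dissipates both full gradients. The total pressure, in slightly different forms, is already a dissipated unknown in \cite{WuZhu,Zhu,QSWX}; the quantity $\Gamma$ of \cite{Zhu} is $q-\frac12b_1^2$. The formula $B\cdot\nabla B=B_2^2\nabla^\perp\theta$ is a classical identity for divergence-free planar fields; compare the use of the flow angle in \cite{HN}.

\smallskip
$\bullet$ \textbf{Derivatives that move with the field lines.}
The remaining unknown solves $D_tn=-X_2u_2$, and only its derivative $X_2n$ is dissipated. We differentiate it with $X_1,X_2$ instead of $\p_1,\p_2$. Because $[D_t,X_j]=-(X_ju_2)X_2$, each commutator is a product of two dissipated quantities. If $B=\nabla^\perp\psi$, then $X_1,X_2$ are the coordinate fields of the von Mises-type coordinates $(-\psi,x_2)$, although we never change variables. The commutation expresses that field lines are frozen into the fluid, a fact that also underlies the Lagrangian methods of \cite{LXZ,TW}. The factor $1/B_2$ in $X_1$ does the work of the repeated substitutions of the equation for $b_2$ in \cite{DPZ,Zhu}.

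\smallskip
$\bullet$ \textbf{From $X_2$ to $\p_2$.}
The first two observations already give global existence and the uniform $H^3$ bound. To replace $X_2$ by $\p_2$ in the dissipation, we show afterwards that $\hat\theta\in L^2_tL^1_\xi$. This norm was used for the incompressible system by T.~Zhang \cite{TZhang}, who assumed it to be small for the heat flow of the data. In two dimensions that assumption follows from smallness in $L^2$, by Hilbert's inequality. See \cite{CG} for the related $L^2_tL^\infty_x$ bound for the Navier--Stokes equations.

\smallskip
Put $\kappa=1+\gamma$ and $\Pi(s)=s\int_1^s\frac{P(r)-P(1)}{r^2}\,dr$. Our Lyapunov functional is $\cE_0+\cE_1+\eta\cE_2$ for a small $\eta>0$, and its dissipation is $\cD$, where
\begin{equation}\label{energies}
\begin{split}
\cE_0&\triangleq\int\big(\tr|u|^2+2\Pi(\tr)+|b|^2\big)\,dx,\\
\cE_1&\triangleq\sum_{j=1}^2\int\Big(|\p_j^3u|^2+\frac1\kappa|\p_j^3q|^2+|\p_j^3\theta|^2+\frac\gamma\kappa\,\tr\,|X_j^3n|^2\Big)dx,\\
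\cE_2&\triangleq\langle u,\nabla q-\nabla^\perp\theta\rangle_{H^2},\\
\cD&\triangleq\|\nabla u\|_{H^3}^2+\|\nabla q\|_{H^2}^2+\|\nabla\theta\|_{H^2}^2 .
\end{split}
\end{equation}

\section{Preliminaries}

\subsection{Notations}
Spatial integrals are over $\R^2$, the $L^2$ inner product is $\langle\cdot,\cdot\rangle$, and $L^p_TY=L^p(0,T;Y)$. The constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $\mu,\lambda,P$. We write
\[
W=(u,q,\theta),\qquad \cL=\mu\Delta+\lambda\nabla\nabla\cdot,\qquad \nu=\min\{\mu,\mu+\lambda\},
\]
so that $-\langle\cL v,v\rangle\ge\nu\|\nabla v\|_{L^2}^2$.

\subsection{Basic propositions}
We use three groups of standard facts. The first follows from the Leibniz rule, the chain rule and the embedding $H^2(\R^2)\subset L^\infty$.

\begin{proposition}\label{prop:calc}
For $0\le k\le3$ and $j=1,2$,
\begin{align}
\|fg\|_{H^k}&\lesssim\|f\|_{H^3}\|g\|_{H^k},\label{prod}\\
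\|fg\|_{H^2}&\lesssim\big(\|f\|_{L^\infty}+\|\nabla f\|_{H^2}\big)\|g\|_{H^2},\label{prod2}\\
\|[\p_j^3,v\cdot\nabla]f\|_{L^2}&\lesssim\|\nabla v\|_{H^3}\|\nabla f\|_{H^2}.\label{comm}
\end{align}
If $a$ is a fixed function, smooth near $0$ with $a(0)=0$, then $\|a(V)\|_{H^3}\lesssim\|V\|_{H^3}$ whenever $\|V\|_{H^3}$ is small.
\end{proposition}

The second consists of Hilbert's inequality and a case of the Hardy--Littlewood theorem on fractional integrals \cite[Chapters IX and X]{HLP}.

\begin{proposition}\label{prop:HL}
For nonnegative functions $h$ on $(0,\infty)$,
\[
\int_0^\infty\!\!\int_0^\infty\frac{h(s)h(s')}{s+s'}\,ds\,ds'\le\pi\|h\|_{L^2}^2,\qquad
\Big\|\int_0^t(t-s)^{-3/4}h(s)\,ds\Big\|_{L^2_t}\lesssim\|h\|_{L^{4/3}}.
\]
\end{proposition}

The third is the local theory of symmetric hyperbolic--parabolic systems \cite{VH}, \cite[Chapter II]{Kaw}, with $(\tr,B)$ as the hyperbolic variables. The constraint $\nabla\cdot B=0$ propagates because $\nabla\cdot B$ solves a continuity equation.

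\begin{proposition}\label{prop:local}
For each $R>0$ there is $T>0$ such that, if $\|U_0\|_{H^3}\le R$, $|\rho_0|\le\frac12$ and $\nabla\cdot b_0=0$, then \eqref{mhd} has a unique solution with $U(0)=U_0$, $\inf\tr>0$ and
\begin{equation}\label{class}
U\in C([0,T];H^3),\qquad u\in L^2_TH^4.
\end{equation}
\end{proposition}

Such a solution is classical. Indeed, the equations give $\p_t(\rho,b)\in C([0,T];H^2)$ and $\p_tu\in C([0,T];H^1)$. Hence $\rho,b$ are $C^1$, and $U,\nabla U$ are H\"older continuous in $(t,x)$. Interior Schauder estimates for the momentum equation then make $\p_tu$ and $\nabla^2u$ continuous for $t>0$.

The class \eqref{class} also suffices for all computations below. In particular, $u$ is Lipschitz in $x$, so Friedrichs' commutator lemma (see \cite{DL}) gives
\begin{equation}\label{transport}
\frac12\frac d{dt}\int\tr w^2dx=\int\tr\,wD_tw\,dx,\qquad
\frac12\frac d{dt}\int w^2dx=\int\Big(wD_tw+\frac12w^2\,\nabla\cdot u\Big)dx
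\end{equation}
whenever $w\in C([0,T];L^2)$ and $D_tw\in L^1_TL^2$.

\section{Structural identities and estimates for the nonlinear terms}\label{s:structure}

In Sections \ref{s:structure}--\ref{s:decay}, $U$ is a solution in the class \eqref{class} with
\begin{equation}\label{ansatz}
\sup_{0\le t\le T}\|U(t)\|_{H^3}\le\delta,
\end{equation}
where $\delta$ is small in terms of $\mu,\lambda,P$. No constant depends on $\delta$ or $T$.

The differential at the origin of $(\rho,b_1,b_2)\mapsto(q,\theta,n)$ sends $(\rho,b_1,b_2)$ to $(\gamma\rho+b_2,\,b_1,\,\rho-b_2)$, and is invertible. So $U$ and $(W,n)$ are smooth functions of each other, and Proposition \ref{prop:calc} gives
\begin{equation}\label{equiv}
\|U\|_{L^2}\sim\|(W,n)\|_{L^2},\qquad \|U\|_{H^3}\sim\|(W,n)\|_{H^3},\qquad \|\p_2U\|_{H^2}\lesssim\|\p_2(W,n)\|_{H^2}.
\end{equation}
Each $X_j-\p_j$ has the form $a(U)\p_1$ with $a(0)=0$. Hence
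\begin{equation}\label{X}
\|X_jf\|_{H^k}\lesssim\|\nabla f\|_{H^k},\qquad
\|X_j^{k+1}f-\p_j^{k+1}f\|_{L^2}\lesssim\delta\|\nabla f\|_{H^k},\qquad 0\le k\le3.
\end{equation}
The second bound follows by induction from $X_j^{k+1}-\p_j^{k+1}=X_j^k(X_j-\p_j)+(X_j^k-\p_j^k)\p_j$.

\subsection{The equations in the new unknowns}

\begin{lemma}\label{lem:id}
The following identities hold:
\begin{gather}
\tr D_tu-\cL u+\nabla q-B_2^2\nabla^\perp\theta=0,\label{id:u}\\
D_tq=-\big(\tr P'(\tr)+|B|^2\big)\nabla\cdot u+B_2\,B\cdot X_2u,\label{id:q}\\
D_t\theta=X_2u_1-\theta X_2u_2,\qquad D_tn=-X_2u_2,\label{id:tn}\\
\tr P'(\tr)X_2n=X_2q+\big(\tr P'(\tr)+|B|^2\big)\p_1\theta-B_1B_2X_2\theta,\label{id:Xn}\\
[X_1,X_2]=0,\qquad [D_t,X_j]=-(X_ju_2)X_2\quad(j=1,2).\label{id:comm}
\end{gather}
\end{lemma}

\begin{proof}
Since $B=B_2(\theta,1)$, the constraint $\nabla\cdot B=0$ reads
\begin{equation}\label{divB}
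X_2B_2=-B_2\p_1\theta.
\end{equation}
Therefore $B\cdot\nabla B_2=-B_2^2\p_1\theta$ and $B\cdot\nabla B_1=B_2X_2(\theta B_2)=B_2^2\p_2\theta$, which proves \eqref{id:u}. Identities \eqref{id:q} and \eqref{id:tn} follow by the chain rule from
\[
D_t\tr=-\tr\,\nabla\cdot u,\qquad D_tB=B_2X_2u-B\,\nabla\cdot u .
\]
For \eqref{id:Xn}, apply $X_2$ to $q=P(B_2e^n)+\frac12B_2^2(1+\theta^2)+\text{const}$ and use \eqref{divB}.

Next, $[X_1,X_2]=(B_2^{-1}\p_1\theta+B_2^{-2}X_2B_2)\p_1=0$ by \eqref{divB}. Finally, write $X_j=a_j\cdot\nabla$ with $a_1=(B_2^{-1},0)$ and $a_2=(\theta,1)$, so that $[D_t,X_j]=(D_ta_j-X_ju)\cdot\nabla$. We have
\[
D_tB_2^{-1}=B_2^{-1}(\nabla\cdot u-X_2u_2)=X_1u_1-\theta X_1u_2 .
\]
This and \eqref{id:tn} give $D_ta_j-X_ju=-(X_ju_2)(\theta,1)$ for both values of $j$.
\end{proof}

Freezing the coefficients in Lemma \ref{lem:id} at $U=0$, we obtain
\begin{equation}\label{sys}
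\begin{cases}
\p_tu-\cL u+\nabla q-\nabla^\perp\theta=N_u,\\
\p_tq+\kappa\p_1u_1+\gamma\p_2u_2=N_q=-u\cdot\nabla q+R_q,\\
\p_t\theta-\p_2u_1=N_\theta=-u\cdot\nabla\theta+R_\theta,
\end{cases}
\end{equation}
together with
\begin{equation}\label{Xn}
\gamma X_2n=\p_2q+\kappa\p_1\theta+R_n.
\end{equation}
Each component of $N=(N_u,N_q,N_\theta)$ and of $(R_q,R_\theta,R_n)$ is a finite sum of terms $a(U)g$. Here $a$ is smooth with $a(0)=0$, and $g$ is an entry of $\nabla W$ or $\nabla^2u$. In $R_q$ and $R_\theta$, the factor $g$ is always an entry of $\nabla u$. No derivative of $n$ occurs. Consequently
\begin{equation}\label{Npt}
|N|\lesssim|U|\big(|\nabla W|+|\nabla^2u|\big),
\end{equation}
and Proposition \ref{prop:calc} gives
\begin{equation}\label{Nest}
\|N\|_{H^2}+\|(R_q,R_\theta)\|_{H^3}+\|R_n\|_{H^2}\lesssim\delta\cD^{1/2},\qquad \|X_2n\|_{H^2}\lesssim\cD^{1/2}.
\end{equation}

\subsection{The highest derivatives of $n$}

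\begin{lemma}\label{lem:n}
For $j=1,2$,
\[
\frac12\frac d{dt}\int\tr\,|X_j^3n|^2dx=-\langle\p_j^2X_2n,\p_j^4u_2\rangle+O(\delta\cD).
\]
\end{lemma}

\begin{proof}
Write $X=X_j$. We apply $X^3$ to $D_tn=-X_2u_2$ and use \eqref{id:comm}:
\[
D_tX^3n+X_2X^3u_2=-\sum_{k=0}^2X^{2-k}\big((Xu_2)\,X^kX_2n\big).
\]
By \eqref{prod}, \eqref{X} and \eqref{Nest}, the $L^2$ norm of the right side is at most $C\|\nabla u\|_{H^3}\|X_2n\|_{H^2}\lesssim\cD$. Set $f=X^2n$ and $g=X^3u_2$, both in $H^1$. Since $\|Xf\|_{L^2}\lesssim\delta$, \eqref{transport} gives
\begin{equation}\label{n1}
\frac12\frac d{dt}\int\tr\,|X^3n|^2dx=-\int\tr\,Xf\,X_2g\,dx+O(\delta\cD).
\end{equation}

We claim that $X$ and $X_2$ can be exchanged in the last integral at a cost $O(\delta\cD)$. For $j=2$ there is nothing to prove. For $j=1$, let $\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g$. Then $\tr(X_1f\,X_2g-X_2f\,X_1g)=e^n\{f,g\}$, and integration by parts gives
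\[
\int e^n\{f,g\}\,dx=\int g\,e^n\{n,f\}\,dx=\int\tr\,g\,\big(X_1n\,X_2f-X_2n\,X_1f\big)\,dx .
\]
Since $X_2f=X^2X_2n$, we have
\[
\|g\|_{L^2}+\|X_2f\|_{L^2}+\|X_2n\|_{L^\infty}\lesssim\cD^{1/2},\qquad \|X_1n\|_{L^\infty}+\|X_1f\|_{L^2}\lesssim\delta ,
\]
and the claim follows. Thus
\[
\int\tr\,Xf\,X_2g\,dx=\int\tr\,(X^2X_2n)(X^4u_2)\,dx+O(\delta\cD)=\langle\p_j^2X_2n,\p_j^4u_2\rangle+O(\delta\cD),
\]
where the last step uses \eqref{X}, \eqref{Nest} and $\|\rho\|_{L^\infty}\lesssim\delta$. Inserting this in \eqref{n1} proves the lemma.
\end{proof}

\section{Upper bound for the energy functional}\label{s:energy}

\begin{lemma}\label{lem:energy}
We have $\cE_0+\cE_1\sim\|U\|_{H^3}^2$ and
\[
\frac d{dt}(\cE_0+\cE_1)+c\|\nabla u\|_{H^3}^2\le C\delta\cD .
\]
\end{lemma}

\begin{proof}
Since $\Pi(1+\rho)=\frac\gamma2\rho^2+O(|\rho|^3)$, we have $\cE_0\sim\|U\|_{L^2}^2$. The equivalence then follows from \eqref{equiv}, \eqref{X} and
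\begin{equation}\label{pure}
\|f\|_{H^3}^2\sim\|f\|_{L^2}^2+\|\p_1^3f\|_{L^2}^2+\|\p_2^3f\|_{L^2}^2 .
\end{equation}

\smallskip\noindent\textbf{Part 1: $L^2$ estimate.}
This is the physical energy law. The Lorentz force equals $(\nabla^\perp\cdot b)(B_2,-B_1)$, and
\[
\p_tb=\nabla^\perp(u_1B_2-u_2B_1),\qquad \p_t\Pi(\tr)+\nabla\cdot(\Pi(\tr)u)+(P(\tr)-P(1))\nabla\cdot u=0 .
\]
We test the momentum equation with $u$ and the first identity with $b$, integrate the second identity, and add. The pressure terms and the magnetic terms cancel, which leaves
\begin{equation}\label{E0}
\frac12\frac d{dt}\cE_0=\langle\cL u,u\rangle\le-\nu\|\nabla u\|_{L^2}^2 .
\end{equation}

\smallskip\noindent\textbf{Part 2: $\dot H^3$ estimate.}
Fix $j$ and write $\p=\p_j$. We apply $\p^3$ to \eqref{sys} and test with $(\p^3u,\kappa^{-1}\p^3q,\p^3\theta)$.

The nonlinear terms are $O(\delta\cD)$. Indeed, $|\langle\p^2N_u,\p^4u\rangle|\lesssim\delta\cD$ by \eqref{Nest}. By \eqref{transport}, the contribution of $N_q$ is $\kappa^{-1}$ times
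\[
\langle\p^3R_q,\p^3q\rangle-\langle[\p^3,u\cdot\nabla]q,\p^3q\rangle+\frac12\int|\p^3q|^2\,\nabla\cdot u\,dx .
\]
This is $O(\delta\cD)$ by \eqref{Nest}, \eqref{comm} and $\|\p^3q\|_{L^2}\lesssim\min\{\delta,\cD^{1/2}\}$. The term $N_\theta$ is treated in the same way.

Among the linear coupling terms, those containing $u_1$ cancel. Since $1-\gamma/\kappa=1/\kappa$, the others add up to
\begin{align*}
\frac1\kappa\langle\p^3q,\p_2\p^3u_2\rangle+\langle\p^3\theta,\p_1\p^3u_2\rangle
&=\frac1\kappa\langle\p^2(\p_2q+\kappa\p_1\theta),\p^4u_2\rangle\\
&=\frac\gamma\kappa\langle\p^2X_2n,\p^4u_2\rangle+O(\delta\cD),
\end{align*}
by \eqref{Xn} and \eqref{Nest}. Therefore
\[
\frac12\frac d{dt}\int\Big(|\p^3u|^2+\frac1\kappa|\p^3q|^2+|\p^3\theta|^2\Big)dx+\nu\|\nabla\p^3u\|_{L^2}^2
\le\frac\gamma\kappa\langle\p^2X_2n,\p^4u_2\rangle+C\delta\cD .
\]
Adding $\gamma/\kappa$ times the identity of Lemma \ref{lem:n} cancels the first term on the right. We sum over $j$, add \eqref{E0}, and apply \eqref{pure} to $\nabla u$.
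\end{proof}

\section{Dissipation of the total pressure and the slope}\label{s:diss}

\begin{lemma}\label{lem:cross}
We have $|\cE_2|\lesssim\|U\|_{H^3}^2$ and
\[
\frac d{dt}\cE_2+\frac12\cD\le C\|\nabla u\|_{H^3}^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{equiv}. Let $F=\nabla q-\nabla^\perp\theta$. By orthogonality, $\|F\|_{H^2}^2=\cD-\|\nabla u\|_{H^3}^2$. The first equation of \eqref{sys} gives
\[
\frac d{dt}\cE_2+\|F\|_{H^2}^2=\langle\cL u+N_u,F\rangle_{H^2}-\langle\nabla\cdot u,\p_tq\rangle_{H^2}+\langle\nabla^\perp\cdot u,\p_t\theta\rangle_{H^2}.
\]
The other two equations and \eqref{Nest} give $\|(\p_tq,\p_t\theta)\|_{H^2}\lesssim\cD^{1/2}$. Hence
\[
\frac d{dt}\cE_2+\cD\le C\|\nabla u\|_{H^3}\cD^{1/2}+C\delta\cD ,
\]
and we conclude by Young's inequality and the smallness of $\delta$.
\end{proof}

\section{The critical time-decay estimate}\label{s:decay}

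After a Fourier transform in $x$, system \eqref{sys} takes the form $\p_t\hat W=L(\xi)\hat W+\hat N$. We show that $\theta$ behaves like a solution of the heat equation on the set
\[
\Sigma\triangleq\{\xi\ne0:\ |\xi|^2\le|\xi_2|\}.
\]
The other frequencies will be controlled by $\cD$.

\begin{lemma}\label{lem:lin}
Let $\xi\in\Sigma$, $w\in\mathbb C^4$ and $(v,p,\vartheta)(t)=e^{tL(\xi)}w$. Then $|\vartheta(t)|\lesssim e^{-c|\xi|^2t}|w|$ for $t\ge0$.
\end{lemma}

\begin{proof}
With $M=\mu|\xi|^2I+\lambda\,\xi\otimes\xi\ge\nu|\xi|^2I$, the equations are
\[
v'+Mv+i\xi p-i(\xi_2,-\xi_1)\vartheta=0,\qquad p'=-i(\gamma\,\xi\cdot v+\xi_1v_1),\qquad\vartheta'=i\xi_2v_1 .
\]
As $\xi_2\neq0$, we can define $Y(t)\in\mathbb C^2$ by $\vartheta=i\xi_2Y_1$ and $p=-i(\gamma\,\xi\cdot Y+\xi_1Y_1)$. Then $Y'=v$, and $Y$ is a damped oscillator:
\[
Y''+MY'+\gamma(\xi\cdot Y)\xi+|\xi|^2Y_1e_1=0 .
\]
Its energy
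\[
G\triangleq|Y'|^2+\gamma|\xi\cdot Y|^2+|\xi|^2|Y_1|^2\sim|v|^2+|p|^2+\frac{|\xi|^2}{\xi_2^2}|\vartheta|^2
\]
satisfies $G'\le-2\nu|\xi|^2|Y'|^2$. Since $\xi\in\Sigma$,
\[
|\xi|^2|Y|\le|\xi_2||Y|\le|\xi\cdot Y|+2|\xi||Y_1|\lesssim G^{1/2}.
\]
So $J\triangleq|\xi|^2\operatorname{Re}(Y'\cdot\overline Y)$ satisfies $|J|\lesssim G$ and
\[
J'=|\xi|^2\big(2|Y'|^2-G-\operatorname{Re}(MY'\cdot\overline Y)\big)\le|\xi|^2\big(C|Y'|^2-\tfrac12G\big).
\]
For a small fixed $\sigma>0$, we thus have $G+\sigma J\sim G$ and $(G+\sigma J)'\le-\frac\sigma2|\xi|^2G$. Hence
\[
|\vartheta(t)|^2\lesssim\frac{\xi_2^2}{|\xi|^2}G(t)\lesssim e^{-2c|\xi|^2t}\frac{\xi_2^2}{|\xi|^2}G(0)\lesssim e^{-2c|\xi|^2t}|w|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:theta}
We have
\[
\|\theta\|_{L^2_TL^\infty}\lesssim\|U_0\|_{L^2}+\Big(1+\|U\|_{L^\infty_TL^2}^{1/2}\|\p_2U\|_{L^2_TL^2}^{1/2}\Big)\Big(\int_0^T\cD\,dt\Big)^{1/2}.
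\]
\end{lemma}

\begin{proof}
By Fourier inversion, Duhamel's formula and Lemma \ref{lem:lin}, $\|\theta(t)\|_{L^\infty}\lesssim I_1+I_2+I_3$, where
\[
I_1=\int_{\R^2\setminus\Sigma}|\hat\theta(t)|\,d\xi,\qquad I_2=\int e^{-c|\xi|^2t}|\hat W(0)|\,d\xi,\qquad
I_3=\int_0^t\!\!\int e^{-c|\xi|^2(t-s)}|\hat N(s)|\,d\xi\,ds .
\]

$\bullet$ \textbf{Estimate of $I_1$.}
In polar coordinates $(r,\varphi)$, the complement of $\Sigma$ is $\{r>|\sin\varphi|\}$ up to a null set. Hence
\[
\int_{\R^2\setminus\Sigma}\frac{d\xi}{|\xi|^2(1+|\xi|^2)}=\frac12\int_0^{2\pi}\log\Big(1+\frac1{\sin^2\varphi}\Big)d\varphi<\infty .
\]
The Cauchy--Schwarz inequality gives $I_1\lesssim\|\nabla\theta\|_{H^1}\le\cD^{1/2}$.

$\bullet$ \textbf{Estimate of $I_2$.}
Let $h(s)=\frac12\int_0^{2\pi}|\hat W(0,\sqrt s\cos\varphi,\sqrt s\sin\varphi)|\,d\varphi$. Then $I_2=\int_0^\infty e^{-cst}h(s)\,ds$ and $\|h\|_{L^2}\lesssim\|W(0)\|_{L^2}$. By Proposition \ref{prop:HL} and \eqref{equiv},
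\[
\int_0^\infty I_2^2\,dt=\frac1c\int_0^\infty\!\!\int_0^\infty\frac{h(s)h(s')}{s+s'}\,ds\,ds'\lesssim\|U_0\|_{L^2}^2 .
\]

$\bullet$ \textbf{Estimate of $I_3$.}
For $\tau>0$, we use the Cauchy--Schwarz inequality in $\xi_2$, integrate the Gaussian in $\xi_1$, and apply Plancherel's theorem in $x_2$:
\[
\int e^{-c|\xi|^2\tau}|\hat N|\,d\xi\lesssim\tau^{-3/4}\sup_{\xi_1}\|\hat N(\xi_1,\cdot)\|_{L^2}\lesssim\tau^{-3/4}\big\|\,\|N\|_{L^1_{x_1}}\big\|_{L^2_{x_2}} .
\]
By \eqref{Npt} and $\sup_{x_2}\|U(\cdot,x_2)\|_{L^2_{x_1}}^2\le2\|U\|_{L^2}\|\p_2U\|_{L^2}$, the last norm is at most $Cm$, where
\[
m\triangleq\|U\|_{L^2}^{1/2}\|\p_2U\|_{L^2}^{1/2}\cD^{1/2}.
\]
Proposition \ref{prop:HL} and H\"older's inequality now give
\[
\|I_3\|_{L^2(0,T)}\lesssim\|m\|_{L^{4/3}(0,T)}\le\|U\|_{L^\infty_TL^2}^{1/2}\|\p_2U\|_{L^2_TL^2}^{1/2}\Big(\int_0^T\cD\,dt\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}

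\begin{proof}[Proof of Theorem \ref{thm}]
\textbf{Part 1: Global existence.}
Let $\cE=\cE_0+\cE_1+\eta\cE_2$. By Lemmas \ref{lem:energy} and \ref{lem:cross}, we can fix $\eta>0$ so small that, under \eqref{ansatz}, $\cE\sim\|U\|_{H^3}^2$ and $\frac d{dt}\cE+\frac\eta2\cD\le C\delta\cD$. We then fix $\delta$ so small that
\[
\frac d{dt}\cE+\frac\eta4\cD\le0 .
\]
Thus there is $C_0\ge1$ such that \eqref{ansatz} implies
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|U(t)\|_{H^3}^2+\int_0^T\cD\,dt\le C_0^2\epsilon^2 .
\end{equation}
Take $\epsilon_0=\min\{1,\delta/(2C_0)\}$. Then \eqref{apriori} improves \eqref{ansatz} by a factor of two. By continuity, \eqref{apriori} holds throughout the lifespan of the solution given by Proposition \ref{prop:local}. The same proposition then shows that this solution is global and unique. So \eqref{apriori} holds for every $T$, which proves the bounds for $\|U\|_{H^3}$, $\nabla u$ and $\nabla q$ in \eqref{main} and \eqref{extra}.

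\smallskip\noindent\textbf{Part 2: The vertical derivatives.}
Since $\p_2n=X_2n-\theta\p_1n$, estimates \eqref{equiv}, \eqref{Nest}, \eqref{prod2} and \eqref{apriori} give
\[
\|\p_2U\|_{H^2}\lesssim\cD^{1/2}+\|\theta\p_1n\|_{H^2}\lesssim\cD^{1/2}+\epsilon\|\theta\|_{L^\infty}.
\]
Fix $T<\infty$ and let $K=\|\p_2U\|_{L^2_TH^2}$, which is finite. The last estimate, Lemma \ref{lem:theta} and \eqref{apriori} yield
\[
K\lesssim\epsilon+\epsilon\|\theta\|_{L^2_TL^\infty},\qquad \|\theta\|_{L^2_TL^\infty}\lesssim\epsilon+\epsilon^{3/2}K^{1/2}.
\]
Hence $K\lesssim\epsilon+\epsilon^{5/2}K^{1/2}$, and Young's inequality gives $K\lesssim\epsilon$. It follows that $\|b_1\|_{L^2_TL^\infty}\lesssim\|\theta\|_{L^2_TL^\infty}\lesssim\epsilon$. The constants do not depend on $T$, so letting $T\to\infty$ completes the proof of \eqref{main} and \eqref{extra}.
\end{proof}

\end{document}
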